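\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\bf C}}
\newcommand{\RR}{{\bf R}}
\newcommand{\NN}{{\bf N}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Vv}{{\mathcal V}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{{\rm id}}
\newcommand{\Jl}{\langle J,\lambda\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Arbitrary unfoldings of a weak focus]{Characterization of arbitrary unfoldings of a weak focus in any dimension}
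\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arriagada-Silva showed that the Poincar\'e map determines the orbital analytic class of a generic one-parameter unfolding of a planar weak focus. We prove this for all unfoldings, with any number of parameters, of a Hopf point in dimension two or three, and we show that it fails in dimension four. In any dimension, for families turning around an invariant axis, we find the exact condition on the eigenvalues under which the semi-Poincar\'e map is a complete orbital invariant. Adding the return time gives a complete invariant of conjugacy. We also determine the spectra for which this correspondence is a bijection onto the classes of admissible maps.
\end{abstract}

\maketitle

\section{Introduction.}
Let $\lambda=(\lambda_1,\dots,\lambda_m)$, $m\geq0$, be the spectrum of a real matrix. A \emph{family of type $\lambda$} is a germ at the origin of $\CC\times\RR^m\times\RR^d$ of a real analytic vector field $v$ of the form
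\begin{equation}\label{family}
\dot z=iz+f(z,\bar z,w,\ep),\qquad \dot w=Bw+g(z,\bar z,w,\ep),\qquad \dot\ep=0,
\end{equation}
where $B$ is real with spectrum $\lambda$, and
$$f|_{z=0}=0,\qquad df(0)=0,\qquad g(0)=0,\qquad \partial_wg(0)=0.$$
The number $d\geq0$ of parameters is arbitrary and no genericity is assumed. The invariant manifold $\{z=0\}$ is called the \emph{axis}.

For $m=0$, every unfolding of a weak focus of any order, or of a nondegenerate center, takes the form \eqref{family} after a change of coordinates and a constant rescaling of time. So does every unfolding of a Hopf point for which the $\re\lambda_j$ are all negative or all positive; the axis is then the strong stable or unstable manifold. For other spectra, such as the zero-Hopf spectrum $\lambda=0$, the axis is assumed so that a return map exists (see Remark \ref{axis}).

Blow up the axis by writing $z=re^{i\theta}$ with $r\in\RR$. Then $v$ lifts to an analytic vector field, again denoted $v$, on the manifold
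$$M=\{(\theta,r,w,\ep)\}\big/\big((\theta,r)\sim(\theta+\pi,-r)\big).$$
The circle $\gamma=\{r=w=\ep=0\}$ is an orbit of period $\pi$.\\

\noindent\emph{Notation.} The section $\Sigma=\{\im z=0\}$ is identified with $\{\theta=0\}\subset M$. The first return map to $\Sigma$, or \emph{semi-Poincar\'e map}, is $Q$, and the first return time is $\tau$. The \emph{Poincar\'e map} is $P=Q\circ Q$, with return time $T=\tau+\tau\circ Q$. The flow of $v$ is $\varphi^t$. Primes refer to a second family, and $0\in\NN$.\\

\noindent\emph{The equivalence problem.} A complex saddle with given eigenvalues is determined orbitally by the holonomy of a separatrix (cf.\ \cite{MM}, \cite{MR}). Christopher and Rousseau \cite{CR} treated generic unfoldings of resonant saddles of codimension one, including time. Arriagada-Silva \cite{AS} proved that two generic one-parameter unfoldings of a planar weak focus are orbitally equivalent by a real change of coordinates exactly when their Poincar\'e maps are conjugate by a real conjugacy. The resulting modulus, in order one, is described in \cite{AR}; see also the survey \cite{Ro}. For complex germs in higher dimension, sufficient conditions for the holonomy to determine the foliation were given by Elizarov and Ilyashenko \cite{EI}, Reis \cite{Re} and Chaves \cite{Ch}. Chaves assumes an invariant hypersurface transverse to the separatrix and the absence of ``transverse negative resonances''.

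\begin{definition}
A change of coordinates, of the ambient space or of $\Sigma$, is a germ of real analytic diffeomorphism that fixes the origin, preserves the axis, and transforms $\ep$ into a function of $\ep$. Two families are orbitally equivalent if a change of coordinates sends $v$ to $Uv'$, with $U$ analytic and $U(0)>0$. They are conjugate if one can take $U=1$. The pairs $(Q,\tau)$ and $(Q',\tau')$ are equivalent if
\begin{equation}\label{pairs}
h\circ Q=Q'\circ h,\qquad \tau-\tau'\circ h=a\circ Q-a
\end{equation}
for a change of coordinates $h$ and a real analytic germ $a$. The first equation alone defines conjugacy of $Q$ and $Q'$. The same terms apply to $(P,T)$.
\end{definition}

The answer to the equivalence problem depends on the condition
\begin{equation}\tag{NR}\label{NR}
\Jl-\lambda_j\notin\{2i,3i,4i,\dots\}\qquad\text{for all } J\in\NN^m,\ 1\leq j\leq m.
\end{equation}

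\begin{theorem}\label{main}
Suppose that $\lambda$ satisfies \eqref{NR}. Then two families of type $\lambda$ are orbitally equivalent if and only if their semi-Poincar\'e maps are conjugate. They are conjugate if and only if their pairs $(Q,\tau)$ are equivalent.

If $\lambda$ does not satisfy \eqref{NR}, there are two polynomial vector fields of type $\lambda$, with $d=0$, whose pairs $(Q,\tau)$ are equivalent and which are not even formally orbitally equivalent.
\end{theorem}

Condition \eqref{NR} allows zero eigenvalues, Jordan blocks and small divisors. It holds whenever the $\lambda_j$ are real, hence always in dimensions two and three. For the Poincar\'e map itself we obtain the following.

\begin{corollary}\label{low}
Let $m=0$, or let $m=1$ and $\lambda\neq0$. Two families of type $\lambda$ are orbitally equivalent if and only if their Poincar\'e maps are conjugate. They are conjugate if and only if their pairs $(P,T)$ are equivalent.
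\end{corollary}

The bound on the dimension is optimal, even for generic Hopf bifurcations of order one. In $\CC^2\simeq\RR^4$, couple the equation $\dot z=(\ep+i+|z|^2)z$ with
\begin{equation}\label{example}
\dot\zeta=(-1+i)\zeta+i|z|^2\zeta\qquad\text{or}\qquad
\dot\zeta=(-1+i)\zeta+\tfrac i3\,(5|z|^2\zeta-4z^2\bar\zeta).
\end{equation}
These two families have the same eigenvalues, the same return times and conjugate return maps, but they are not orbitally equivalent. Their two frequencies stay equal for all $\ep$. When the frequencies vary generically, no condition on $\lambda$ is needed.

\begin{theorem}\label{transient}
Let $\lambda$ be arbitrary. Let $v,v'$ be families of type $\lambda$ that vanish at the points $(0,0,\ep)$ and have there the same eigenvalues: $\alpha(\ep)\pm i\beta(\ep)$ normal to the axis and $\lambda_j(\ep)$ along it. Assume that there are arbitrarily small $\ep$ for which $\beta(\ep)$ is not a rational linear combination of the $\im\lambda_j(\ep)$. If $Q,Q'$ are conjugate (resp.\ the pairs are equivalent) through a map $h$ that preserves $\ep$ and fixes the points $(0,0,\ep)$, then $v,v'$ are orbitally equivalent (resp.\ conjugate).
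\end{theorem}

As in \cite{AS}, an equivalence is first built near $\gamma$ and then extended along the complex exceptional divisor. We extend it by showing that its Laurent series has no polar part. This idea comes from Diaw and Loray \cite{DL} and from Chaves \cite{Ch}, and \eqref{NR} is the counterpart of Chaves' condition for the blown-up field. The new points are that no invariant hypersurface is required, that time and the real structure are respected, and that the condition is necessary.\\

\noindent\emph{The realization problem.} One may also ask which maps occur. Single complex germs were realized as holonomies by P\'erez-Marco and Yoccoz \cite{PY} in one variable, and by Rib\'on and Rosas \cite{RR} in several. Generic planar families of order one are realized in \cite{AS} through the Newlander--Nirenberg theorem. In Section \ref{realization} we show that, under \eqref{NR}, all admissible pairs are realized if and only if the $\re\lambda_j$ are all negative or all positive. In the plane there is therefore no condition. We suspend the pair and then remove the polar part of the suspension by the implicit function theorem.

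\section{Proof of Theorem \ref{main}.}
We shall use that \eqref{NR} implies
\begin{equation}\label{NR2}
\Jl\notin i\ZZ\setminus\{0\}\qquad\text{for all }J\in\NN^m.
\end{equation}
Indeed, the spectrum is stable under conjugation, so otherwise $\Jl=li$ for some $J$ and some $l\geq1$. Then $\langle 2J+e_1,\lambda\rangle-\lambda_1=2li$, where $(e_j)$ is the standard basis.

\subsection{The equivalence in the real blow-up.}
A \emph{blow-up map} is a germ of real analytic diffeomorphism of $(M,\gamma)$ that preserves the divisor $\{r=0\}$ and transforms $\ep$ into a function of $\ep$. Every change of coordinates lifts to a blow-up map.

\begin{lemma}\label{suspend}
Let $v,v'$ be analytic vector fields on $(M,\gamma)$ that are tangent to the divisor, annihilate $\ep$, and equal $\partial_\theta$ on $\gamma$. Their maps $Q,Q'$ are conjugate if and only if
\begin{equation}\label{equiv}
D\Phi\cdot v=U\,v'\circ\Phi
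\end{equation}
for some blow-up map $\Phi$ and some $U>0$. Their pairs are equivalent if and only if this holds with $U=1$. In both cases $\Phi$ can be chosen equal to the identity on $\gamma$.
\end{lemma}

\begin{proof}
Given $\Phi$, slide $\Phi(\Sigma)$ to $\Sigma$ along $v'$. That is, write $\Phi(s)=\varphi'^{\,a(s)}(h(s))$ with $s,h(s)\in\Sigma$. Then $h$ conjugates the first return maps. If $U=1$, comparing times gives $\tau+a=a\circ Q+\tau'\circ h$.

Conversely, assume \eqref{pairs}. We may suppose $a(0)=0$. The formula
$$\Phi(\varphi^t(s))=\varphi'^{\,t+a(s)}(h(s))$$
is compatible with $\varphi^{\tau(s)}(s)=Q(s)$. It defines a blow-up map that is the identity on $\gamma$ and has $U=1$. If only $h$ is given, apply this to $v/v(\theta)$ and $v'/v'(\theta)$, whose return times both equal $\pi$.
\end{proof}

This proves the two ``only if'' assertions. For the converses we must blow $\Phi$ down.

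\subsection{The extension in the $(X,y)$ chart.}
Put $x=z$, $y=\bar z$ and $X=x/y=e^{2i\theta}$. Then $X$ and $s=(y,w,\ep)$ are coordinates on the complexification of $M$, and $\gamma=\{|X|=1,\ s=0\}$. Let $\Aa$ be the ring of germs of holomorphic functions along $\gamma$. Since $X^py^k=x^py^{k-p}$, its elements are Laurent series
\begin{equation}\label{laurent}
\sum c_{pqJK}\,x^py^qw^J\ep^K,\qquad p,q\in\ZZ,\quad p+q\geq0.
\end{equation}
Complex conjugation of functions on $M$ induces an involution $*$ of $\Aa$, with $x^*=y$. We call $F$ real if $F^*=F$.

Let $\Aa_+$ be the subring of germs that extend holomorphically along the disk $\{|X|\leq1,\ s=0\}$. These are the series with $p\geq0$ in every term. Hence
\begin{equation}\label{cap}
\Aa_+\cap\Aa_+^*=\CC\{x,y,w,\ep\}.
\end{equation}
The power series on the left do converge, because \eqref{laurent} converges absolutely for $X=1$ and small $s$.

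Write $f=f_1x+f_2y$ in \eqref{family}, with $f_1(0)=f_2(0)=0$. In the chart,
\begin{equation}\label{chart}
\dot X=2iX+f_2+(f_1-f_1^*)X-f_2^*X^2,\qquad \dot y=by,\qquad b=-i+f_1^*+f_2^*X.
\end{equation}
Thus $v$ is holomorphic near the line $\{s=0\}$ and preserves $\Aa_+$. On that line $v=2iX\partial_X$ and $b=-i$. The eigenvalues at $X=s=0$ are $2i$ along the line, and $-i,\lambda_1,\dots,\lambda_m,0,\dots,0$ transversally.

\begin{lemma}\label{extend}
Let $\xi,\xi'$ be holomorphic vector fields near the line $\{s=0\}$ of $\CC\times\CC^n$, both equal to $\nu X\partial_X$ on it, with $\nu\ne0$. Suppose that both have eigenvalues $\nu,\sigma_1,\dots,\sigma_n$ at the origin, and that
\begin{equation}\label{negative}
p\nu+\langle I,\sigma\rangle\notin\{\nu,\sigma_1,\dots,\sigma_n\}\qquad\text{for all integers }p<0\text{ and all }I\in\NN^n.
\end{equation}
If $\Phi\in\Aa^{1+n}$ satisfies $\Phi(X,0)=(cX,0)$ and $D\Phi\cdot\xi=\xi'\circ\Phi$, then $\Phi\in\Aa_+^{1+n}$.
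\end{lemma}

\begin{proof}
Write $\Phi=\sum_k\Phi_k(X,s)$, with $\Phi_k$ homogeneous of degree $k$ in $s$. We show by induction that $\Phi_k$ is entire in $X$. This is clear for $k=0$. Let $C(X)s+O(|s|^2)$ be the $s$-component of $\xi$. For $k\geq1$, the terms of degree $k$ in the equation give
$$\nu X\partial_X\Phi_k=D\xi'(cX,0)\,\Phi_k-\partial_s\Phi_k\cdot C(X)s+R_k.$$
Here $R_k$ is a polynomial in $s$, in $\Phi_0,\dots,\Phi_{k-1}$ and in their first derivatives, with coefficients entire in $X$. So $R_k$ is entire in $X$.

The coefficients of $\Phi_k$, together with the constant $1$, therefore solve a linear system whose only finite singularity is a simple pole at $X=0$. This solution is single valued near $|X|=1$, so it extends to $\CC\setminus\{0\}$. It is meromorphic at $0$, because solutions at a Fuchsian singularity have moderate growth (cf.\ \cite[\S16]{IY}). Suppose its leading term is a multiple of $X^p$ with $p<0$. Then $p\nu$ is an eigenvalue of the operator
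$$H\mapsto D\xi'(0,0)H-\partial_sH\cdot C(0)s.$$
These eigenvalues are the numbers $\nu-\langle I,\sigma\rangle$ and $\sigma_j-\langle I,\sigma\rangle$ with $|I|=k$, which contradicts \eqref{negative}.

Finally, $\sum\Phi_k$ converges uniformly on $\{|X|=\rho,\ |s|\leq\delta\}$ for some $\rho>1$ and $\delta>0$. By the maximum principle it converges uniformly on $\{|X|\leq\rho,\ |s|\leq\delta\}$.
\end{proof}

For the eigenvalues of \eqref{chart}, write $I=(k,J,K)$. The left side of \eqref{negative} is then $\Jl-li$, with $l=k-2p\geq2$. It differs from the $\lambda_j$ by \eqref{NR}, and from $2i,-i,0$ by \eqref{NR2}. So \eqref{NR} implies \eqref{negative}.

\subsection{The blow-down.}
Let $\Phi$ satisfy \eqref{equiv}. For $t\in\Aa$ vanishing on $\gamma$, put $\Phi^t(\cdot)=\varphi'^{\,t(\cdot)}(\Phi(\cdot))$. Then
\begin{equation}\label{slide}
D\Phi^t\cdot v=(U+v(t))\,v'\circ\Phi^t.
\end{equation}
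If $t$ is real, $\Phi^t$ is again a blow-up map, since it agrees with $\Phi$ on $\gamma$ and on the normal bundle of $\gamma$.

\begin{proposition}\label{down}
Let $v,v'$ be families of type $\lambda$, where $\lambda$ satisfies \eqref{NR}. Let $\Phi$ be a blow-up map that is the identity on $\gamma$ and satisfies \eqref{equiv}. Then there is a real $t\in\Aa$, vanishing on $\gamma$, such that $\Phi^t$ is the lift of a change of coordinates and $U+v(t)\in\CC\{x,y,w,\ep\}$. If $U=1$, one can take $t=0$.
\end{proposition}

\begin{proof}
Suppose first that $U=1$. By Lemma \ref{extend}, the functions $x\circ\Phi$, $y\circ\Phi$, $w\circ\Phi$, $\ep\circ\Phi$ belong to $\Aa_+$. This list is stable under $*$, so by \eqref{cap} they are convergent power series. The same holds for $\Phi^{-1}$. Hence $\Phi$ is the lift of a change of coordinates.

In general we only have $U=1$ on $\gamma$. The function $e=(y\circ\Phi)/y$ is a unit of $\Aa$, and $v(e)/e=U\,b'\circ\Phi-b$ vanishes on $\gamma$. So $e$ equals a constant $c\ne0$ on $\gamma$. Moreover,
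$$y\circ\Phi^t=y\,e\,\exp\int_0^t b'\circ\varphi'^{\,\vartheta}\circ\Phi\;d\vartheta .$$
As $b'=-i$ on $\gamma$, the implicit function theorem gives $t_1\in\Aa$, vanishing on $\gamma$, with $y\circ\Phi^{t_1}=cy$. The $y$-component of \eqref{slide} then reads
$$U+v(t_1)=\frac{b}{b'\circ\Phi^{t_1}}.$$
Thus $\Phi^{t_1}$ sends $v/(ib)$ to $v'/(ib')$. Since $ib=ib'=1$ on $\{s=0\}$, Lemma \ref{extend} applies to $\Phi^{t_1}$. It follows that $U+v(t_1)\in\Aa_+$.

The function $t_1$ need not be real. Let $t_-$ be the sum of its terms with $p<0$, and put $t=t_-+t_-^*$. Then $t$ is real and vanishes on $\gamma$. All terms of $t_-$ have $q>0$, so $t_-^*\in\Aa_+$ and $t-t_1\in\Aa_+$. Hence the real function
$$V=U+v(t)=U+v(t_1)+v(t-t_1)$$
belongs to $\Aa_+$. By \eqref{cap} it is a convergent power series, and $V(0)=1$. So $v/V$ is a family of type $\lambda$, and $\Phi^t$ sends it to $v'$. The first case now applies to $\Phi^t$.
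\end{proof}

Lemma \ref{suspend} and Proposition \ref{down} prove the first part of Theorem \ref{main}.

\subsection{The necessity of the condition.}\label{sharp}
Take $B$ semisimple. Choose complex linear coordinates $w_k$ that diagonalize it, with $w_k^*=w_{\bar k}$ for an involution $k\mapsto\bar k$ of the indices. Put
\begin{equation}\label{S}
S=ix\partial_x-iy\partial_y+\sum_k\lambda_kw_k\partial_{w_k},\qquad u=xy.
\end{equation}
Suppose that $\Jl-\lambda_j=li$ with $l\geq2$. We may assume $J\neq0$: otherwise $\lambda_j=-li$, and we replace $(J,l)$ by $(e_{\bar j},2l)$. We take $v=S+uD$, for a real diagonal linear field $D$, and $v'=\Phi_*v$, for a blow-up map $\Phi$ that preserves $S$, $r$ and $\theta$. There are two cases.

\emph{Case 1: $(J,l)\neq(e_{\bar j},2)$.} Let $W$ be the sum of $y^lw^J\partial_{w_j}$ and its conjugate. The field $Y=W/u$ is analytic on $M$, vanishes on $\gamma$ and commutes with $S$. Let
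$$D=x\partial_x+y\partial_y+\sum_k d_kw_k\partial_{w_k},\qquad d_k=d_{\bar k}\in\RR.$$
Then $[D,Y]=\kappa Y$, with $\kappa=l-2+\sum_kJ_kd_k-d_j$. Since $J\ne e_j$ and $(J,l)\neq(e_{\bar j},2)$, we can choose the $d_k$ so that $\kappa\neq0$. Let $\Phi$ be the time-one map of $Y$. Then $\Phi_*D=D+\kappa Y$, and so
$$v'=S+uD+\kappa W.$$

\emph{Case 2: $(J,l)=(e_{\bar j},2)$.} The eigenvalue of $\zeta=w_{\bar j}$ has imaginary part $1$. Let
$$D=x\partial_x+y\partial_y+i\zeta\partial_\zeta-i\zeta^*\partial_{\zeta^*},$$
and let $\Phi$ be the real map that replaces $\zeta$ by $\zeta+X\zeta^*/2$. It preserves $S$, and a direct computation gives
$$(\Phi_*(uD))(\zeta)=\tfrac i3\,(5u\zeta-4x^2\zeta^*).$$
The map $\Phi$ also preserves $\ep(x\partial_x+y\partial_y)$. Adding this term to $v$ and $v'$, for $\lambda=(-1+i,-1-i)$, gives the families \eqref{example}.

In both cases $v$ and $v'$ are polynomial fields of type $\lambda$, and their pairs are equivalent by Lemma \ref{suspend}. Moreover $v'=S+N$, where $N$ has order at least two, commutes with $S$, and satisfies
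\begin{equation}\label{Nprop}
N(x)=ux,\qquad N(y)=uy,\qquad N|_{x=0}\not\equiv0,\qquad N|_{y=0}\not\equiv0 .
\end{equation}
In particular $S+N$ is the Jordan decomposition of the derivation $v'$.

Suppose that $v$ and $v'$ are formally orbitally equivalent. The field $v$ is linear and diagonal on the invariant hypersurface $\{x=0\}$. So $v'$ has a smooth formal invariant hypersurface $H$ on which $v'=US_1$, where $U(0)=1$ and $S_1$ is linear and diagonal in some formal coordinates $\eta_k$ of $H$. Let $\nu_k$ be the eigenvalues of $S_1$. Separating resonant from nonresonant monomials, write
$$1/U=V+S_1(t),\qquad S_1(V)=0,\quad V(0)=1,\quad t(0)=0.$$
The coordinates $\eta_k\exp(\nu_kt/V)$ diagonalize $UVS_1$. Hence the Jordan decomposition of $v'|_H$ is $UVS_1+(1/V-1)\,UVS_1$.

On the other hand, an ideal invariant under $v'$ is invariant under $S$ and $N$, and the Jordan decomposition passes to the quotient. By uniqueness, $N=aS$ on $H$ for some formal function $a$. By \eqref{Nprop}, we have $ux=iax$ and $uy=-iay$ on $H$, and therefore $u^2=0$ on $H$. So $H$ is $\{x=0\}$ or $\{y=0\}$, and $a=0$. Then $N$ vanishes on $H$, contrary to \eqref{Nprop}. This ends the proof of Theorem \ref{main}.\qed

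\begin{remark}\label{axis}
Under \eqref{NR}, an analytic return map exists only if there is an axis. Consider \eqref{family} without the condition $f|_{z=0}=0$. Suppose that $G=\varphi^\tau$ preserves $\Sigma$ for an analytic function $\tau$ with $\tau(0)=\pi$. Then $G$ preserves the tangency locus $\{\im z=\im\dot z=0\}$, which is an analytic graph $z=O(|(w,\ep)|^2)$. By \eqref{NR2} there is also a formal $v$-invariant graph of this form, and it is $G$-invariant too. If the two graphs differed, the lowest order part of their difference would be an eigenfunction of $DG(0)|_{z=0}$ with eigenvalue $-1$. This would give $e^{\pi\Jl}=-1$ for some $J$, contrary to \eqref{NR2}. So the tangency locus is an invariant axis.
\end{remark}

\section{Proofs of Corollary \ref{low} and Theorem \ref{transient}.}
\subsection{From the Poincar\'e map to its square root.}
The relations \eqref{pairs} imply the same relations for $(P,T)$. By Theorem \ref{main}, it suffices to prove the converse. After a change of coordinates we may assume $P=P'$ and, for the statement with time, $T-T'=a\circ P-a$.

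If $Q=Q'$ we are done. Indeed, $\delta=\tau-\tau'-(a\circ Q-a)$ then satisfies $\delta\circ Q=-\delta$, so \eqref{pairs} holds with $a-\delta/2$ in place of $a$. We reduce to this case. When $m=0$, the variable $w$ is to be omitted below.

Choose real formal coordinates, preserving $\ep$ and the axis, in which the semisimple part of $P$ is $(r,e^{2\pi\lambda}w,\ep)$. The maps $P,Q,Q'$ commute with it. Since $\lambda\neq0$, they have the form
$$P=(p,\mu w),\qquad Q=(q,\chi w),\qquad Q'=(q',\chi'w),$$
where $p,q,q',\mu,\chi,\chi'$ are series in $(r,\ep)$. Regard $p,q,q'$ as formal diffeomorphisms in $r$ over the fraction field of $\RR[[\ep]]$. The multipliers of $q$ and $q'$ have the same square and equal $-1$ at $\ep=0$. So they coincide, and $\omega=q'\circ q^{-1}$ is tangent to the identity. From $q\circ q=q'\circ q'$ we get $q\circ\omega\circ q^{-1}=\omega^{-1}$. We shall use that a series in $r$ invariant under a formal diffeomorphism of infinite order is constant.

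\emph{Case 1: $p\neq\id$.} Suppose that $\omega=r+cr^{k+1}+\cdots$ with $c\ne0$. Since $q$ conjugates $\omega$ to its inverse, $k$ is odd and the multiplier of $q$ is $-1$. Then $p=r+c_1r^{n+1}+\cdots$ with $c_1\neq0$, and $n$ is even because $p$ commutes with $q$. But $p$ also commutes with $\omega$, which forces $n=k$. This contradiction shows that $q=q'$.

The quotient $\varrho=\chi'/\chi$ now satisfies $\varrho\cdot(\varrho\circ q)=1$. Hence it is invariant under $p$, which has infinite order because its multiplier is $1$ at $\ep=0$. So $\varrho$ does not depend on $r$, and $\varrho^2=1$. As $\varrho(0)=1$, we get $Q=Q'$.

\emph{Case 2: $p=\id$.} The fixed points of $P$ form a smooth hypersurface formally, hence analytically, and $P$ contracts or expands transversally to it. The coordinates above can then be taken analytic: replace $r$ by $\lim_n r\circ P^{\pm n}$, and linearize in $w$ by Koenigs' theorem with parameters. Note that $T=T'$ on $\{w=0\}$.

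The maps $q,q'$ are involutions, linearized by $(r-q)/2$ and $(r-q')/2$. So they are analytically conjugate. The functions $\mu$ and $T|_{w=0}$ are invariant under both involutions. If $q\ne q'$, these functions are invariant under $\omega$ and so do not depend on $r$. Hence we can conjugate $q'$ to $q$ without changing $P$ or $T'|_{w=0}$.

Now $q=q'$, and again $\varrho\cdot(\varrho\circ q)=1$. The map $(r,w)\mapsto(r,w/\sqrt\varrho)$ conjugates $Q$ to $Q'$ and is the identity on $\{w=0\}$. After this change $Q=Q'$, and $T-T'$ still vanishes on $\{w=0\}$. Summing it along forward or backward orbits of $P$ shows that it has the form $a\circ P-a$. This proves Corollary \ref{low}.\qed

\begin{remark}
In dimension four $P$ can lose information even when \eqref{NR} holds. The fields $\dot z=iz$, $\dot\zeta=(-1+i/2\pm i|z|^2)\zeta$ have
$$Q^\pm(r,\zeta)=(-r,\ ie^{-\pi\pm i\pi r^2}\zeta).$$
Their Poincar\'e maps are conjugate by $\zeta\mapsto\bar\zeta$. A conjugacy of $Q^+$ with $Q^-$ would preserve $\{\zeta=0\}$. Its normal derivative would commute with $i$ at $r=0$. For small $r\ne0$ it would conjugate a small positive rotation to a small negative one. It would thus both preserve and reverse orientation. This is why Theorem \ref{main} is stated for $Q$. We do not decide whether $P$ can replace $Q$ when $m=1$ and $\lambda=0$.
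\end{remark}

\subsection{Resonances that do not persist.}
Under the hypotheses of Theorem \ref{transient}, the map $\Phi$ of Lemma \ref{suspend} preserves $\ep$ and $\{y=w=0\}$. In each family, make a real-linear change of $z$, analytic in $\ep$ and trivial at $\ep=0$, so that the linear part of $\dot z$ at $(0,0,\ep)$ is $(\alpha+i\beta)z$. By \eqref{chart}, on the line $\ell_\ep=\{s=(0,0,\ep)\}$ both fields equal $2i\beta X\partial_X$, and $b=b'=\alpha-i\beta$.

In the proof of Proposition \ref{down}, \eqref{NR} was used only to apply Lemma \ref{extend}. Each application concerns a map $\Psi\in\Aa^{1+n}$ that is the identity on $\gamma$ and preserves the lines $\ell_\ep$. The map relates multiples of $v$ and $v'$ by units that are constant on these lines.

Given $\Psi$, choose a small $\ep_0$ at which $\beta$ is not a rational combination of the $\im\lambda_j$. On $\ell_{\ep_0}$ the two fields are $\nu X\partial_X$ and $\nu'X\partial_X$, so $\Psi$ is $cX^{\nu'/\nu}$ there. It has degree one on the unit circle, whence $\nu=\nu'$. Up to a common factor, the eigenvalues of both fields at $X=0$ are therefore $2i\beta$, $\alpha-i\beta$, $\lambda_j(\ep_0)$ and $0$. A failure of \eqref{negative} would give, on taking imaginary parts,
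$$(2p-k)\beta+\langle J,\im\lambda(\ep_0)\rangle\in\{2\beta,\,-\beta,\,0,\,\im\lambda_j(\ep_0)\},\qquad 2p-k\leq-2.$$
This contradicts the choice of $\ep_0$, so Lemma \ref{extend} applies along $\ell_{\ep_0}$.

The coefficients of the negative powers of $X$ in $\Psi$ are holomorphic on a fixed polydisk in $s$. We have shown that they vanish near $(0,0,\ep_0)$, so they vanish identically. Thus $\Psi\in\Aa_+^{1+n}$, and the proof of Proposition \ref{down} goes through. This proves Theorem \ref{transient}.\qed

\section{Realization of an admissible pair.}\label{realization}
Let $Q$ be a change of coordinates of $\Sigma$ that preserves $\ep$. We call $Q$ \emph{admissible of type $\lambda$} if
$$\partial_r(r\circ Q)(0)=-1,\qquad \partial_w(w\circ Q)(0)=e^{\pi B}$$
for a real matrix $B$ with spectrum $\lambda$. A pair $(Q,\tau)$ is admissible if, in addition, $\tau$ is a real analytic germ with $\tau(0)=\pi$. The pair of a family of type $\lambda$ is admissible.

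\begin{theorem}\label{realize}
Suppose that $\lambda$ satisfies \eqref{NR}.
\begin{enumerate}
\item[(a)] If the $\re\lambda_j$ are all negative or all positive, in particular if $m=0$, then every admissible pair of type $\lambda$ is equivalent to the pair of a family of type $\lambda$.
\item[(b)] Otherwise there is an admissible $Q$ of type $\lambda$, with $d=2$, that is not conjugate to the semi-Poincar\'e map of any family of type $\lambda$.
\end{enumerate}
\end{theorem}

Together with Theorem \ref{main}, this gives the following classification.

\begin{corollary}
The map $v\mapsto Q$ induces, for every $d$, a bijection from orbital classes of families of type $\lambda$ onto conjugacy classes of admissible maps if and only if \eqref{NR} holds and the $\re\lambda_j$ are all negative or all positive. The same is true for conjugacy classes of families and equivalence classes of admissible pairs.
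\end{corollary}

\section{Proof of Theorem \ref{realize}.}
The first two steps prove (a), and the third proves (b).

\subsection{The abstract suspension.}
Glue a neighborhood of $[0,\pi]\times\{0\}$ in $\RR\times\Sigma$ to itself by $(t,s)\mapsto(t-\tau(s),Q(s))$. We get a real analytic manifold on which $\partial_t$ has a periodic orbit, with return map $Q$ and return time $\tau$. The ideals
$$(r),\qquad \mm=(r,w,\ep),\qquad \nn=(r,\ep)+\mm^2$$
define coherent sheaves on it, invariant under $\partial_t$. By admissibility, $e^{it}r$ is well defined modulo $r\mm$, and $e^{tB}w$ is well defined modulo $\nn$.

On a paracompact real analytic manifold, a surjection of coherent analytic sheaves is surjective on global sections (Theorem B; cf.\ \cite{Ca}, \cite{Gr}). So there are global analytic functions $\tilde z$ and $\tilde w$, with values in $\CC$ and $\RR^m$, such that
$$\tilde z\equiv e^{it}r \pmod{r\mm},\qquad \tilde w\equiv e^{tB}w\pmod{\nn}.$$
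Put $\tilde\theta=\arg(\tilde z/r)$ and $\tilde r=r|\tilde z/r|$. The gluing changes $(\tilde\theta,\tilde r)$ into $(\tilde\theta-\pi,-\tilde r)$. Hence $(\tilde\theta,\tilde r,\tilde w,\ep)$ identifies a neighborhood of the periodic orbit with $(M,\gamma)$. It sends $\partial_t$ to a real field $\xi$ with
\begin{equation}\label{xi}
\xi(x)\in ix+x\mm,\qquad \xi(y)\in-iy+y\mm,\qquad \xi(w)\equiv Bw\pmod\nn,
\end{equation}
where now $\mm=(y,w,\ep)$ and $\nn=(y,\ep)+\mm^2$ are ideals of $\Aa$. Sliding along orbits shows that the pair of $\xi$ on $\Sigma$ is equivalent to $(Q,\tau)$. By Lemma \ref{suspend}, it remains to conjugate $\xi$ to a family of type $\lambda$ by a blow-up map.

\subsection{Removal of the polar part.}
Choose coordinates $w_k$ as in \S\ref{sharp} that diagonalize the semisimple part of $B$. They can be chosen so that the nilpotent part of $B$ is as small as we like. Write $\xi=S+F$, with $S$ as in \eqref{S}. The \emph{length} of a monomial in \eqref{laurent} is $n=|p|+|q|+|J|$. The monomial is \emph{polar} if $p<0$ or $q<0$, and in that case $|p-q|=|p|+|q|\geq2$.

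For $\rho>1$, let $\Bb\subset\Aa$ be the Banach algebra of series \eqref{laurent} with finite norm $\sum|c_{pqJK}|\rho^{|p-q|}$. Let $\Vv$ be the space of fields $Z=(Z_x,Z_y,Z_w)$ with components in $\Bb$ such that $Z_x\in x\mm$, $Z_y\in y\mm$, and $Z_w\equiv Cw$ modulo $\nn$ for some constant matrix $C$. These conditions only restrict which monomials occur. So $\Vv=\Vv_0\oplus\Vv_-$, where $\Vv_0$ consists of power series and $\Vv_-$ of series of polar monomials.

We use two stronger norms. The space $\Vv_-^1\subset\Vv_-$ is obtained by multiplying the weight of each monomial by $n$, and $\Vv^2\subset\Vv$ by multiplying it by $\rho^n$.

The field $F$ is holomorphic on a strip $|\im\theta|\leq c$, for small $s$. Fix $\rho$ with $1<\rho^2<e^c$, and rescale $(x,y,w,\ep)$ by the factors $(\delta^2,\delta^2,\delta,\delta^2)$. By \eqref{xi} and Cauchy's estimates, as $\delta\to0$ the field $F$ tends in $\Vv^2$ to the nilpotent part of $B$. So we may assume that $F$ is as small as we like in $\Vv^2$.

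We look for $Z\in\Vv_0$ and $\psi\in\Vv_-^1$ such that $\id+\psi$ sends $S+Z$ to $S+F$. Setting $L\psi=[S,\psi]$, the equation is
\begin{equation}\label{IFT}
Z+L\psi+D\psi\cdot Z-F\circ(\id+\psi)=0.
\end{equation}
Its left side is a holomorphic map from a neighborhood of $0$ in $\Vv_0\times\Vv_-^1\times\Vv^2$ to $\Vv$. Indeed, the term
$$D\psi\cdot Z=\frac{Z_x}{x}\,x\partial_x\psi+\frac{Z_y}{y}\,y\partial_y\psi+\sum_kZ_{w_k}\partial_{w_k}\psi$$
is bilinear and bounded. Composition with $\id+\psi$ turns a monomial into
$$x^py^q(1+\psi_x/x)^p(1+\psi_y/y)^q(w+\psi_w)^J\ep^K,$$
whose norm is at most $\rho^{|p-q|+n}$ when $\psi$ is small. Both terms satisfy the conditions defining $\Vv$, because $\psi_w\equiv0$ modulo $\nn$, and because $Z$ and $\id+\psi$ preserve the ideals $x\mm=y\mm$ and $\nn$.

\begin{lemma}
Under the hypotheses of {\rm(a)}, $L:\Vv_-^1\to\Vv_-$ is an isomorphism.
\end{lemma}

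\begin{proof}
The operator $L$ is diagonal on monomials. Its eigenvalues are
$$\Lambda=i(p-q)+\Jl-\nu,\qquad \nu\in\{i,-i,\lambda_1,\dots,\lambda_m\},$$
and $|\Lambda|\leq Cn$. Since $|p-q|\geq2$, none of them vanishes, by \eqref{NR}, its conjugate and \eqref{NR2}. The sign hypothesis gives $|\re\Lambda|\geq c_1|J|-C$ with $c_1>0$. Also $|\im\Lambda|\geq|p|+|q|-C|J|-C$. Hence $n\leq C_1(1+|\Lambda|)$. In particular only finitely many triples $(p,q,J)$ have $|\Lambda|\leq1$, and so $n\leq C_2|\Lambda|$ for all polar monomials.
\end{proof}

The derivative of \eqref{IFT} with respect to $(Z,\psi)$ at the origin is $(Z,\psi)\mapsto Z+L\psi$, which is an isomorphism. By the implicit function theorem there is a unique small solution. It is real by uniqueness.

The field $v=S+Z$ is a convergent power series. Modulo $\nn$, the $w$-component of \eqref{IFT} gives $Z_w\equiv F_w$. Hence $v$ satisfies \eqref{xi} and is a family of type $\lambda$. The map $\id+\psi$ is the identity on $\gamma$, preserves $\ep$ and the divisor, and has unipotent differential along $\gamma$. It is thus a blow-up map conjugating $v$ to $\xi$. This proves (a).

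\subsection{The obstruction.}
In case (b), $m\geq1$ and $0$ lies in the convex hull of the $\re\lambda_j$, hence in that of the $\lambda_j$. So there is a sequence of multi-indices with
\begin{equation}\label{sequence}
|J|\to\infty,\qquad \Jl/|J|\to0.
\end{equation}
With $S$ as in \eqref{S} and $G=\prod_k(1-w_k)^{-1}$, consider the real fields
$$v_0=S+\ep_1\sum_kw_k\partial_{w_k},\qquad \xi=v_0+\ep_2\,G(w)\cos4\theta\;r\partial_r$$
on $M$. The return map of $\xi$ is admissible. Suppose that it is conjugate to that of a family $v$ of type $\lambda$. After reparametrizing $v$, Lemma \ref{suspend} gives a blow-up map $\Phi$ that preserves $\ep$, is the identity on $\gamma$, and satisfies $D\Phi\cdot v=U\,\xi\circ\Phi$.

On $\{\ep_2=0\}$ the field $\xi=v_0$ is a family of type $\lambda$, so Proposition \ref{down} applies there. Replace $\Phi$ by $\Phi^t$, change coordinates in $v$, and divide $v$ by a unit, all with data independent of $\ep_2$. We may then assume that $\Phi=\id$, $U=1$ and $v=v_0$ on $\{\ep_2=0\}$. Write
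$$v=v_0+\ep_2v_1+\cdots,\qquad u\circ\Phi=u+\ep_2H+\cdots,\qquad H\in\Aa.$$
The terms of order one in $\ep_2$ of the identity $v(u\circ\Phi)=U\,\xi(u)\circ\Phi$ give
$$v_0(H)+v_1(u)=G(w)\,(x^3y^{-1}+x^{-1}y^3).$$
Here $v_1(u)$ is a power series. So the coefficient $c_J(\ep_1)$ of $x^{-1}y^3w^J$ in $H$ satisfies
$$\big(-4i+\Jl+|J|\ep_1\big)\,c_J(\ep_1)=1.$$
All the $c_J$ are holomorphic on a common disk around $0$. But along the sequence \eqref{sequence}, the first factor vanishes at points $\ep_1$ that tend to $0$. This contradiction proves (b).\qed

\begin{thebibliography}{99}
\bibitem{AS} W. Arriagada-Silva, \emph{Characterization of the generic unfolding of a weak focus}, arXiv:1004.0219.
\bibitem{AR} W. Arriagada-Silva and C. Rousseau, \emph{The modulus of analytic classification for the unfolding of the codimension-one flip and Hopf bifurcations}, Ann. Fac. Sci. Toulouse Math. (6) 20 (2011), 541--580.
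\bibitem{Ca} H. Cartan, \emph{Vari\'et\'es analytiques r\'eelles et vari\'et\'es analytiques complexes}, Bull. Soc. Math. France 85 (1957), 77--99.
\bibitem{Ch} F. Chaves, \emph{Holonomy and equivalence of analytic foliations}, arXiv:2012.03638.
\bibitem{CR} C. Christopher and C. Rousseau, \emph{Modulus of analytic classification for the generic unfolding of a codimension 1 resonant diffeomorphism or resonant saddle}, Ann. Inst. Fourier 57 (2007), 301--360.
\bibitem{DL} A. A. Diaw and F. Loray, \emph{Pairs of foliations and Mattei--Moussu's theorem}, arXiv:2008.00719.
\bibitem{EI} P. M. Elizarov and Yu. S. Ilyashenko, \emph{Remarks on the orbital analytic classification of germs of vector fields}, Math. USSR Sb. 49 (1984), 111--124.
\bibitem{Gr} H. Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. 68 (1958), 460--472.
\bibitem{IY} Yu. Ilyashenko and S. Yakovenko, \emph{Lectures on analytic differential equations}, Grad. Stud. Math. 86, Amer. Math. Soc., 2008.
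\bibitem{MR} J. Martinet and J.-P. Ramis, \emph{Classification analytique des \'equations diff\'erentielles non lin\'eaires r\'esonnantes du premier ordre}, Ann. Sci. \'Ecole Norm. Sup. (4) 16 (1983), 571--621.
\bibitem{MM} J.-F. Mattei and R. Moussu, \emph{Holonomie et int\'egrales premi\`eres}, Ann. Sci. \'Ecole Norm. Sup. (4) 13 (1980), 469--523.
\bibitem{PY} R. P\'erez-Marco and J.-C. Yoccoz, \emph{Germes de feuilletages holomorphes \`a holonomie prescrite}, Ast\'erisque 222 (1994), 345--371.
\bibitem{Re} H. Reis, \emph{Equivalence and semi-completude of foliations}, Nonlinear Anal. 64 (2006), 1654--1665.
\bibitem{RR} J. Rib\'on and R. Rosas, \emph{Nondegenerate germs of holomorphic foliations with prescribed holonomy}, arXiv:2301.09707.
\bibitem{Ro} C. Rousseau, \emph{The equivalence problem in analytic dynamics for $1$-resonance}, arXiv:2011.12456.
\end{thebibliography}

\end{document}
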